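\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Lip}{\mathrm{Lip}\,}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Operator-Lipschitz estimates by least squares]
{Operator-Lipschitz estimates in Schatten-von Neumann classes by least
  squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short elementary proof of the theorem of Potapov and
  Sukochev on Lipschitz functions of self-adjoint operators, in the
  form
  $$ \|f(a)-f(b)\|_\alpha \le
  5\max\Bigl\{\alpha-1,\frac1{\alpha-1}\Bigr\}\,
  \|f\|_{\Lip 1}\,\|a-b\|_\alpha,\qquad 1<\alpha<\infty. $$
  Here $\|\cdot\|_\alpha$ is the Schatten-von Neumann norm,
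  $\|f\|_{\Lip 1}$ is the Lipschitz constant of $f:\Rl\to\Cx$, and
  $a,b$ may be unbounded. The proof rests on one least squares problem
  for matrices. The constant has the optimal order, and the same
  argument gives the weak type estimate at $\alpha=1$.
\end{abstract}

\maketitle

A function $f:\Rl\to\Cx$ is called operator Lipschitz in the
Schatten-von Neumann class $S^\alpha$ if $\|f(a)-f(b)\|_\alpha$ is at
most a fixed multiple of $\|a-b\|_\alpha$ whenever $a,b$ are
self-adjoint and $a-b\in S^\alpha$. M.G.~Krein~\cite{Kr} asked whether
all Lipschitz functions have this property for $\alpha=1$.
Yu.~Farforovskaya~\cite{Fa} found a counterexample. Even $f(t)=|t|$
fails, both for $\alpha=\infty$ (T.~Kato~\cite{Ka}) and for $\alpha=1$
(E.B.~Davies~\cite{Da}). For $1<\alpha<\infty$ the answer is positive,
by a theorem of D.~Potapov and F.~Sukochev~\cite{PS}. Their proof, like
that of M.~de~la~Salle~\cite{dlS}, depends on the UMD property of
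$S^\alpha$ and the vector-valued Marcinkiewicz multiplier theorem.

Several other proofs are now known. Transference to Fourier multipliers
shows that the best constant is of order $\alpha^2/(\alpha-1)$,
see~\cite{CMPS}. Noncommutative Calder\'on-Zygmund theory gives the
weak type estimate at $\alpha=1$ conjectured by F.~Nazarov and
V.~Peller, see~\cite{NP,CPSZ}. It also gives a H\"ormander-Mikhlin
criterion for Schur multipliers which covers divided
differences~\cite{CGPT}. The simplest earlier proof known to us is due
to A.~Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia and
\'E.~Ricard~\cite{GPPR}. It combines the boundedness of the triangular
truncation on $S^\alpha$ with Gaussian randomisation and the
noncommutative Khintchine inequalities. They also sketch a variant,
with a larger constant, in which Krivine's argument for the
Grothendieck inequality replaces the Khintchine inequalities.

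Our purpose is to prove the theorem without any of these tools, and
without double operator integrals. The estimate itself uses only
calculus and basic properties of singular values.

\begin{theorem}
  \label{Main}
  Suppose that $f:\Rl\to\Cx$ satisfies $\|f\|_{\Lip 1}\le1$ and that
  $1<\alpha<\infty$. If $a,b$ are self-adjoint operators, bounded or
  not, with $a-b\in S^\alpha$, then $f(a)-f(b)\in S^\alpha$ and
  \begin{equation}
    \label{MainEst}
    \|f(a)-f(b)\|_\alpha\le c_\alpha\|a-b\|_\alpha,\qquad
    c_\alpha:=5\max\Bigl\{\alpha-1,\frac1{\alpha-1}\Bigr\}.
  \end{equation}
\end{theorem}

As usual, a difference of two unbounded operators is said to lie in
$S^\alpha$ if they have the same domain and the difference extends to
an element of $S^\alpha$.

The idea is as follows. For matrices, put $Dx=ax-xb$. We have to bound
the map $T$ which sends $ax-xb$ to $f(a)x-xf(b)$. This map is a
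contraction in $S^2$, and $TD^2$ multiplies the rank by at most four.
It is therefore enough to write a given matrix as $y+D^2u$, with
control of $\|y\|_2$ and of the rank of $u$. Lemma~\ref{Decomposition}
does this by taking for $y$ a nearest point in a ball of the operator
norm.

For functions, decompositions of this kind come from the obstacle
problem and from the work of H.~Br\'ezis and W.~Strauss~\cite{BS}. We
take the idea of using them in place of the Calder\'on-Zygmund
decomposition from the work of Y.~Ouyang, D.~Spector and
C.B.~Stockdale on Riesz transforms~\cite{OSS}. It was developed further
by E.M.~Ouhabaz~\cite{Ou} and by R.~Ba\~nuelos, M.~Hormozi and
A.~Volberg~\cite{BHV}; the closest commutative analogue of our argument
is \cite[Theorem~3.4(ii)]{BHV}. Splitting an operator into a part of
small rank and a Hilbert-Schmidt part is also a known device. It occurs
in~\cite{NP} and in Y.~Tian's characterisation of Schur multipliers of
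weak type $(1,1)$, see~\cite{Ti}. What appears to be new here is the
matrix form of the Br\'ezis-Strauss decomposition, with rank in place
of the measure of the support, and its application to
Theorem~\ref{Main}.

Section~\ref{sec:matrices} treats matrices. A standard limit argument
completes the proof of Theorem~\ref{Main} in Section~\ref{sec:limit}.

\section{Divided differences on matrix algebras}
\label{sec:matrices}

We regard the algebra $\Mat_n$ of complex $n\times n$ matrices as a
real Euclidean space with the inner product
$\langle x,y\rangle=\operatorname{Re}\tr(y^*x)$. The singular values of
$x$ are denoted by $s_1(x)\ge s_2(x)\ge\dots$, with $s_k(x)=0$ for
$k>n$, and $\|x\|_\alpha$ is their $\ell^\alpha$-norm. Besides the
singular value decomposition, we need two textbook facts
(see~\cite{Bh}). The first is the duality
\begin{equation}
  \label{Duality}
  \|x\|_\alpha=\max\{\langle x,y\rangle:\ \|y\|_{\alpha'}\le1\},\qquad
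  \frac1\alpha+\frac1{\alpha'}=1,\quad 1\le\alpha\le\infty.
\end{equation}
The second is that $s_k(x)$ is the distance, in the operator norm, from
$x$ to the matrices of rank less than $k$. Consequently,
\begin{equation}
  \label{RankShift}
  s_{k+r}(x)\le s_k(y)\quad\text{whenever }\rank(x-y)\le r.
\end{equation}

Throughout this section, $\|f\|_{\Lip 1}\le1$ and $a,b\in\Mat_n$ are
self-adjoint matrices with no common eigenvalue. Write their spectral
decompositions as $a=\sum_k\lambda_ke_k$ and $b=\sum_j\mu_je'_j$, and
set
$$ Dx=ax-xb,\qquad Tx=\sum_{k,j}\phi_{kj}\,e_kxe'_j,\qquad
\phi_{kj}=\frac{f(\lambda_k)-f(\mu_j)}{\lambda_k-\mu_j}. $$
The space $\Mat_n$ is the orthogonal sum of the subspaces
$e_k\Mat_ne'_j$. On such a subspace, $D$ is multiplication by the
non-zero real number $\lambda_k-\mu_j$ and $T$ is multiplication by
$\phi_{kj}$, where $|\phi_{kj}|\le1$. Hence $D$ is symmetric and
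invertible, and
\begin{equation}
  \label{Basic}
  \|Tx\|_2\le\|x\|_2,\qquad TDx=f(a)x-xf(b),\qquad x\in\Mat_n.
\end{equation}

\begin{theorem}
  \label{Multiplier}
  For all $x\in\Mat_n$ and $1<\alpha<\infty$, we have
  $\|Tx\|_\alpha\le c_\alpha\|x\|_\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Multiplier}]
  The case $\alpha=2$ is contained in~\eqref{Basic}. The adjoint of $T$
  is the operator of the same form built from $\bar f$, and
  $c_{\alpha'}=c_\alpha$. So, by~\eqref{Duality}, we may assume that
  $1<\alpha<2$.

  Fix $t>0$. By Lemma~\ref{Decomposition} below, $x=y+D^2u$, where
  $$ \|y\|_\infty\le t\quad\text{and}\quad
  t^2\rank u\le\|y\|_2^2\le\langle x,y\rangle. $$
  According to~\eqref{Basic}, the matrix
  $$ Tx-Ty=TD(Du)=f(a)(au-ub)-(au-ub)f(b) $$
  has rank at most $r:=4\rank u$. In the next sum, we bound the first
  $r$ terms by $t^2$ and the others by~\eqref{RankShift}:
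  \begin{equation}
    \label{Truncated}
    \sum_k\min\{s_k(Tx),t\}^2\le4t^2\rank u+\|Ty\|_2^2\le5\|y\|_2^2.
  \end{equation}
  To estimate $\|y\|_2$, use the singular value decomposition to write
  $x=x_0+x_1$, with $s_k(x_0)=\min\{s_k(x),t\}$ and
  $s_k(x_1)=(s_k(x)-t)_+$. Since
  $2\langle x_0,y\rangle\le\|x_0\|_2^2+\|y\|_2^2$ and
  $\langle x_1,y\rangle\le t\|x_1\|_1$, we have
  $$ \|y\|_2^2\le2\langle x,y\rangle-\|y\|_2^2
  \le\|x_0\|_2^2+2t\|x_1\|_1. $$
  Thus, for every $t>0$,
  $$ \sum_k\min\{s_k(Tx),t\}^2\le
  5\sum_k\Bigl(\min\{s_k(x),t\}^2+2t\,(s_k(x)-t)_+\Bigr). $$
  As in Marcinkiewicz's interpolation argument, we integrate this
  against $t^{\alpha-3}\,dt$. For $s\ge0$,
  $$ \int_0^\infty\min\{s,t\}^2\,t^{\alpha-3}\,dt
  =\frac{2s^\alpha}{\alpha(2-\alpha)},\qquad
  \int_0^\infty2t\,(s-t)_+\,t^{\alpha-3}\,dt
  =\frac{2s^\alpha}{\alpha(\alpha-1)}. $$
  Therefore
  $$ \|Tx\|_\alpha^\alpha\le
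  5\Bigl(1+\frac{2-\alpha}{\alpha-1}\Bigr)\|x\|_\alpha^\alpha
  =c_\alpha\|x\|_\alpha^\alpha, $$
  and it remains to note that $c_\alpha^{1/\alpha}\le c_\alpha$.
\end{proof}

We now establish the decomposition used above.

\begin{lemma}
  \label{Decomposition}
  For every $x\in\Mat_n$ and $t>0$, there are $y,u\in\Mat_n$ such that
  $$ x=y+D^2u,\qquad\|y\|_\infty\le t,\qquad
  t^2\rank u\le\|y\|_2^2\le\langle x,y\rangle. $$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Decomposition}]
  Let $y$ minimise the function $z\mapsto\|D^{-1}(x-z)\|_2^2$ on the
  compact convex set $K=\{z\in\Mat_n:\|z\|_\infty\le t\}$, and put
  $u=D^{-2}(x-y)$. Then $x=y+D^2u$ and $\|y\|_\infty\le t$. The
  gradient of the function at $y$ is $-2u$, so minimality along the
  segment from $y$ to $z$ gives
  \begin{equation}
    \label{Variational}
    \langle u,z\rangle\le\langle u,y\rangle,\qquad z\in K.
  \end{equation}
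  The two remaining inequalities come from two choices of $z$.

  First, let $u=\sum_{k=1}^ms_k(u)\,\xi_k\eta_k^*$ be a singular value
  decomposition, where $m=\rank u$ and $(\xi_k)$, $(\eta_k)$ are
  orthonormal systems of column vectors. Taking
  $z=t\sum_{k=1}^m\xi_k\eta_k^*$ in~\eqref{Variational}, we obtain
  $$ t\sum_{k=1}^ms_k(u)\le\langle u,y\rangle
  \le\sum_{k=1}^ms_k(u)\,\|y\eta_k\|. $$
  Here $s_k(u)>0$ and $\|y\eta_k\|\le t$, which forces $\|y\eta_k\|=t$
  for all $k\le m$. Hence $\|y\|_2^2\ge mt^2$.

  Second, take $z=e^{i\theta a}ye^{-i\theta b}=e^{i\theta D}y$, which
  lies in $K$ for every real $\theta$. By~\eqref{Variational}, the
  function $\theta\mapsto\langle u,e^{i\theta D}y\rangle$ has a maximum
  at $\theta=0$. Its second derivative there is
  $-\langle u,D^2y\rangle$, and so
  \[ 0\le\langle u,D^2y\rangle=\langle D^2u,y\rangle
  =\langle x,y\rangle-\|y\|_2^2. \qedhere \]
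\end{proof}

\section{Compressions of self-adjoint operators}
\label{sec:limit}

Let $a$ be a self-adjoint operator with domain $H_0$ in a Hilbert space
$H$. We let $p$ run over the orthogonal projections onto the
finite-dimensional subspaces of $H_0$, directed by inclusion, and put
$a_p=pap$. This is a bounded self-adjoint operator of finite rank.
Since $H_0$ is dense, $p\to1$ strongly. If $\xi\in H_0$, then
eventually $p\xi=\xi$, and hence $a_p\xi\to a\xi$.

The next lemma is a routine variant of the standard results on strong
resolvent convergence \cite[Theorems~VIII.20 and~VIII.25]{RS}. We
include its proof for completeness.

\begin{lemma}
  \label{Compression}
  If $f$ is Lipschitz and $\xi\in H_0$, then $f(a_p)\xi\to f(a)\xi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Compression}]
  For either sign, every vector of $H$ has the form $(a\pm i)\xi$ with
  $\xi\in H_0$, and
  $$ \bigl((a_p\pm i)^{-1}-(a\pm i)^{-1}\bigr)(a\pm i)\xi
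  =(a_p\pm i)^{-1}(a-a_p)\xi\to0. $$
  Thus $g(a_p)\to g(a)$ strongly for $g(\lambda)=(\lambda\pm i)^{-1}$.
  The functions $g\in C_0(\Rl)$ with this property form a closed
  subalgebra, which is all of $C_0(\Rl)$ by the Stone-Weierstrass
  theorem.

  Next, let $g$ be any bounded continuous function with
  $g(a_p)\to g(a)$ strongly, and let
  $h(\lambda)=(\lambda+i)g(\lambda)$. Then
  $$ h(a_p)\xi=g(a_p)(a_p+i)\xi\to g(a)(a+i)\xi=h(a)\xi,\qquad
  \xi\in H_0. $$
  Apply this to $g(\lambda)=f(\lambda)(\lambda+i)^{-2}$, which is in
  $C_0(\Rl)$. The resulting function $h$ is bounded, so the convergence
  extends from $H_0$ to $H$. A second application, with $h$ in place of
  $g$, gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
  Suppose first that $a,b$ are matrices with no common eigenvalue.
  Taking $x=1$ in~\eqref{Basic} gives $f(a)-f(b)=T(a-b)$, so
  \eqref{MainEst} follows from Theorem~\ref{Multiplier}. For arbitrary
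  self-adjoint matrices, replace $b$ by $b+\varepsilon$ and let
  $\varepsilon\downarrow0$.

  In the general case, let $H_0$ be the common domain of $a$ and $b$,
  and put $z_p=f(a_p)-f(b_p)$. This operator vanishes on $(pH)^\perp$,
  so the matrix case, applied on $pH$, yields
  $$ \|z_p\|_\infty\le\|z_p\|_\alpha\le c_\alpha\|p(a-b)p\|_\alpha
  \le c_\alpha\|a-b\|_\alpha. $$
  By this bound and Lemma~\ref{Compression}, $z_p$ converges strongly
  to a bounded operator $z$ with $f(a)=f(b)+z$ on $H_0$. The subspace
  $H_0$ is a core for both $f(a)$ and $f(b)$, since it contains the
  spectral subspaces of $a$ and $b$ for bounded intervals. Hence
  $f(a)=f(b)+z$ with equality of domains. Finally, for every operator
  $w$ of finite rank,
  $$ |\tr(zw)|=\lim_p|\tr(z_pw)|
  \le c_\alpha\|a-b\|_\alpha\|w\|_{\alpha'}. $$
  As $S^\alpha$ is the dual of $S^{\alpha'}$, it follows that
  $z\in S^\alpha$ and $\|z\|_\alpha\le c_\alpha\|a-b\|_\alpha$.
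\end{proof}

\begin{remark}
  The argument also recovers the weak type theorem of~\cite{CPSZ}, with
  an explicit constant: if $\|f\|_{\Lip 1}\le1$ and $a-b\in S^1$, then
  $$ s_k\bigl(f(a)-f(b)\bigr)\le\frac5k\,\|a-b\|_1,\qquad k\ge1. $$
  Indeed, in~\eqref{Truncated} we have
  $\|y\|_2^2\le\langle x,y\rangle\le t\|x\|_1$. If $s_k(Tx)>0$, the
  choice $t=s_k(Tx)$ gives $k\,s_k(Tx)\le5\|x\|_1$. As above, it
  follows that $k\,s_k(z_p)\le5\|a-b\|_1$ for all $k$, and that
  $z_p\to z$ strongly. The bound passes to $z$, because
  $s_k(z)=\sup_qs_k(zq)$ over projections $q$ of finite rank, and
  $z_pq\to zq$ in norm for each such $q$.
\end{remark}

\end{document}
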